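# Automorphisms of the disk complex, one disk at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korkmaz and Schleimer proved that the automorphism group of the disk complex of a genus $g$ handlebody with $n$ spots is the handlebody group, provided $2g-2+n\ge 3$. We give a short proof by induction on the genus. An appendix proves the classical base case, so that the whole argument rests on textbook facts.

## 1. Introduction

Let $V=V_{g,n}$ be the handlebody of genus $g$ with $n$ *spots*, that is, disjoint disks in $\partial V$. Let $S$ be $\partial V$ minus the interiors of the spots, and put
$$e(V)=-\chi(S)=2g-2+n.$$
The *disk complex* $\mathcal D(V)$ has a vertex for each isotopy class of properly embedded disks whose boundary is essential and nonperipheral in $S$. Vertices span a simplex when they have disjoint representatives. The *handlebody group* $\mathcal H(V)$ consists of the isotopy classes of homeomorphisms of $V$ preserving the union of the spots. These may permute the spots and reverse orientation.

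**Theorem** (Korkmaz–Schleimer [KS, Theorems 9.3 and 9.4]). *If $e(V)\ge 3$, then the natural map $\mathcal H(V)\to\operatorname{Aut}\mathcal D(V)$ is an isomorphism.*

### Previous work

The model for this result is the theorem of Ivanov [I], Korkmaz [K] and Luo [L] on automorphisms of the curve complex. When $g=0$, the disk complex is the curve complex of $S$. The Theorem is then Korkmaz's result [K, Theorem 1]: *for a sphere with at least five punctures, the automorphism group of the curve complex is the extended mapping class group.*

For $g\ge1$, the only proof I know is that of [KS]. Later work, such as [HH], uses the theorem as an input. Starting from the case $g=0$, the proof in [KS] has five stages.

1. It recognizes cut systems and all topological types of disks. This uses join decompositions and a classification of disk complexes, including the exceptional ones.
2. It realizes the automorphism by a homeomorphism on the link of a cut system.
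3. It uses pentagons to recognize *dual* disks, whose boundaries meet twice.
4. It proves that complexes of dual disks are connected, and propagates through them using the Farey graph.
5. It propagates through the cut system graph, which is connected by a theorem of Wajnryb [W].

### What is new

The statement is that of [KS]. The contribution here is a simpler proof.

We cut along one nonseparating disk instead of a cut system. This lowers $g$ and preserves $e$. By induction, an automorphism agrees with a homeomorphism on the star of every nonseparating disk. The homeomorphisms for two disjoint disks differ only by twists about those disks. We remove the twists for one pair, and a short argument on triangles shows that they then vanish everywhere.

Stages 3 and 4, Wajnryb's theorem and the classification of disk complexes are no longer needed. Stage 1 shrinks to a single observation, Lemma 2. No result of [KS] is used.

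Sections 2–4 deduce the Theorem from the case $g=0$, which [KS] also quote. A reader who accepts that case can stop there. The appendix proves it by the same propagation method.

Several ingredients have precedents. Induction through links is Luo's strategy for curve complexes [L]. Lemma 2 is a variant of the recognition of handle disks in [KS, §5], and the regluing step follows [KS, §6]. Lemma 3 adapts a pants argument from [KS, §9]. Lemma 4 uses standard disk surgery (see [M]) and Putman's connectivity trick [P].

## 2. Conventions and standard facts

A *curve* is an isotopy class of essential nonperipheral simple closed curves in $S$. A *meridian* is a curve that bounds a disk in $V$. Two curves *cross* if their geometric intersection number is positive. Otherwise they *miss* each other.

The *star* $\operatorname{st}(a)$ of a meridian $a$ is the set of meridians missing $a$, including $a$ itself. To *fix* a set of curves means to fix each of its elements. Isotopies may rotate the spots, so spots can be treated as marked points.

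We use the following standard facts. See [FM] for surfaces and [H] for handlebodies.

**Disks.** A disk is determined up to isotopy by its boundary, and disjoint meridians bound disjoint disks. So $\mathcal D(V)$ is the flag complex on the meridians, in which distinct meridians are adjacent when they miss each other. An element of $\mathcal H(V)$ is determined by its restriction to $S$. If $g=0$, every curve is a meridian and every homeomorphism of $S$ extends to $V$. If $g\ge1$, there is a nonseparating meridian. The handlebody $V_{1,1}$ has exactly one meridian.

**Cutting.** Cutting $V$ along a simplex $M$ gives spotted handlebodies, called *pieces*. Each disk leaves two new spots, called its *scars*. The meridians outside $M$ that miss $M$ are exactly the meridians of the pieces. Every simplex extends to a pants decomposition of $S$ by meridians, when $e(V)\ge1$. Cutting along a nonseparating meridian $a$ gives a single piece $V_a\cong V_{g-1,n+2}$, and the link of $a$ is $\mathcal D(V_a)$.

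**Twists.** The Dehn twist $T_a$ about a meridian $a$ lies in $\mathcal H(V)$ and fixes $\operatorname{st}(a)$. If $d$ crosses $a$, the curves $T_a^k(d)$, $k\in\mathbb Z$, are distinct. If $h$ reverses orientation, then $hT_ah^{-1}=T_{h(a)}^{-1}$. An orientation-preserving homeomorphism that preserves every pair of pants of a decomposition $P$, and each of its three boundary circles, is isotopic to a product of powers of twists about curves of $P$.

Let $P$ be a pants decomposition by meridians. A *transversal* to $c\in P$ is a meridian that crosses $c$ and misses the rest of $P$.

> $(*)$ If $c$ borders two different pairs of pants, then it has a transversal.

Indeed, after cutting along $P\setminus\{c\}$, the piece containing $c$ is a four-spotted ball. Any other curve in that piece is a transversal.

Finally, let $\mathcal N(V)\subset\mathcal D(V)$ be the subcomplex spanned by the nonseparating meridians.

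## 3. Four lemmas

**Lemma 1.** *Suppose $g\ge1$ and $e(V)\ge2$. Every simplex $M$ of $\mathcal N(V)$, possibly empty, extends to a pants decomposition $P$ by nonseparating meridians. Every curve of $P$ has a transversal.*

*Proof.* Enlarge $M$ to a maximal simplex $P$ of $\mathcal N(V)$ and cut along $P$. Each piece $W$ is a ball, since a nonseparating meridian of $W$ could be added to $P$. It has at least three spots, since the curves of $P$ are essential, nonperipheral and distinct.

Suppose $W$ has four or more spots. Form the dual graph, with a vertex for each piece and an edge for each curve of $P$. A curve is nonseparating exactly when its edge lies on an embedded cycle, possibly a loop. So some embedded cycle enters $W$ through a scar $s$ and leaves through another scar $s'$. Choose a curve in $W$ that separates $s$ from $s'$ and has at least two spots on each side. It is a meridian, and when it is added to $P$ its edge lies on a cycle. This contradicts maximality. Hence $P$ is a pants decomposition.

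Suppose both sides of some $c\in P$ lie in one pair of pants. Its third boundary circle is then either a separating curve of $P$, or bounds a spot of $V$, in which case $e(V)=1$. Both are impossible, so $(*)$ applies. ∎

**Lemma 2.** *For distinct meridians $a$ and $b$, we have $\operatorname{st}(b)\subseteq\operatorname{st}(a)$ if and only if $b$ bounds a one-holed torus in $S$ containing $a$.*

*Proof.* Suppose $b$ bounds such a torus. Then $a$ is the only meridian in that piece, so every meridian missing $b$ misses $a$.

Conversely, suppose $\operatorname{st}(b)\subseteq\operatorname{st}(a)$. Then $a$ lies in a piece $W$ of $V$ cut along $b$, and no meridian of $W$ crosses $a$. If $e(W)\ge2$, then $a$ has a transversal in some pants decomposition of $W$: use $(*)$ if $a$ separates $W$, and Lemma 1 if it does not. So $e(W)\le1$. Since $W$ has a scar and contains a curve, $W\cong V_{1,1}$. ∎

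**Lemma 3.** *Suppose $g\ge1$ and $e(V)\ge3$. Let $M$ be a simplex of $\mathcal N(V)$ with at most two vertices, possibly empty. If $h\in\mathcal H(V)$ fixes every meridian missing $M$, then $h$ is a product of powers of twists about curves of $M$.*

*Proof.* Take $P\supseteq M$ as in Lemma 1, and represent $h$ by a homeomorphism preserving each curve of $P$. Suppose $h$ takes a pair of pants $X$ to a different one $Y$. Then every curve of $P$ bordering either of them borders both. So $S=X\cup Y$, contradicting $e(V)\ge3$. Thus $h$ preserves each pair of pants. At least two of its boundary circles are distinct curves of $P$, since no curve of $P$ separates. Hence $h$ preserves all three circles.

For each $c\in P\setminus M$, choose a transversal $c^*$. There is at least one such $c$, since $|P|=3g-3+n\ge3$. The meridians $c$, $c^*$ and $T_c(c^*)$ miss $M$, so $h$ fixes them. Therefore $h$ preserves orientation, as otherwise it would send $T_c(c^*)$ to $T_c^{-1}(c^*)$. It follows that $h=\prod_{c\in P}T_c^{k_c}$. For $c\notin M$ we have $c^*=h(c^*)=T_c^{k_c}(c^*)$, so $k_c=0$. ∎

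**Lemma 4.** *Suppose $g\ge1$ and $e(V)\ge3$. Then $\mathcal N(V)$ is connected, and so is the link in $\mathcal N(V)$ of each vertex.*

*Proof.* Let $A$ and $B$ be transverse disks with nonseparating boundaries. We join $\partial A$ to $\partial B$ by induction on $|\partial A\cap\partial B|$. If this number is zero, they are equal or adjacent.

Otherwise, remove the circles of $A\cap B$ by innermost disk exchanges. An outermost arc of $A\cap B$ in $B$ cuts off a disk $B'\subset B$ and divides $A$ into disks $A_1,A_2$. After a small push, the disks $A_1\cup B'$ and $A_2\cup B'$ are disjoint from $A$, and each boundary meets $\partial B$ in fewer points than $\partial A$ does. The two boundaries sum to $[\partial A]\ne0$ in $H_1(\partial V;\mathbb Z/2)$. So one of them is nonseparating, and is a vertex of $\mathcal N(V)$ equal or adjacent to $\partial A$. This completes the induction.

Now let $L$ be the link in $\mathcal N(V)$ of a vertex $a$.

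*Case $g\ge2$.* The link $L$ contains $\mathcal N(V_a)$, which is connected by the above. Any other vertex of $L$ separates $V_a$. One of the two sides has positive genus, so that vertex is adjacent to a vertex of $\mathcal N(V_a)$.

*Case $g=1$.* Here $n\ge3$. View $\partial V_a$ as $\mathbb C\cup\{\infty\}$ with marked points $0,1,\dots,n,\infty$, where $0$ and $\infty$ are the scars. The vertices of $L$ are the curves separating $0$ from $\infty$. For $1\le i\le n-1$, let $c_i$ be a round circle enclosing exactly $0,\dots,i$. These curves are pairwise adjacent, so they lie in one component $L_0$ of $L$.

Let $G$ be the group of braids on $0,\dots,n$ that fix the point $0$. It acts on $L$, and every vertex of $L$ is a $G$-translate of some $c_i$. Write $\sigma_j$ for the half twist about the segment $[j,j+1]$. Then
$$G=\langle\sigma_0^2,\sigma_1,\dots,\sigma_{n-1}\rangle.$$
Indeed, the right side realizes every permutation of $1,\dots,n$. It also contains Artin's generators $(\sigma_{j-1}\cdots\sigma_{i+1})\sigma_i^2(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}$, $0\le i<j\le n$, of the pure braid group [FM, §9.3].

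Since $\sigma_j$ fixes $c_i$ for $i\ne j$, each generator of $G$ fixes $c_1$ or $c_2$. Hence $G$ preserves $L_0$, and $L_0=L$. ∎

## 4. Proof of the Theorem

We induct on $g$. The case $g=0$ is Korkmaz's theorem, proved again in the appendix. Let $g\ge1$ and write $\mathcal N=\mathcal N(V)$. Injectivity is Lemma 3 with $M=\emptyset$. For surjectivity, let $\phi$ be any automorphism of $\mathcal D(V)$.

**Step 1.** *For each vertex $a$ of $\mathcal N$, some $f_a\in\mathcal H(V)$ agrees with $\phi$ on $\operatorname{st}(a)$.*

Choose a curve $b$ in $V_a$ that cobounds a pair of pants with the two scars. It is a meridian, and in $S$ it bounds a one-holed torus containing $a$. By Lemma 2, $\phi(b)$ bounds a one-holed torus containing $\phi(a)$. In particular $\phi(a)$ is nonseparating, so
$$V_a\cong V_{\phi(a)}\cong V_{g-1,n+2}.$$
These handlebodies have the same value of $e$ as $V$. By induction, the isomorphism $\phi\colon\mathcal D(V_a)\to\mathcal D(V_{\phi(a)})$ is induced by a homeomorphism $f\colon V_a\to V_{\phi(a)}$.

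Each of $b$ and $f(b)=\phi(b)$ cobounds a pair of pants with the two scars. The surface on its other side has Euler characteristic $1-e(V)\le-2$, so it is not a pair of pants. Hence $f$ takes scars to scars. After an isotopy $f$ respects their identifications, and it reglues to the required $f_a$.

Call a vertex $a$ of $\mathcal N$ *good* if $\phi$ fixes $\operatorname{st}(a)$.

**Step 2.** *If $a$ is good and $b$ is adjacent to $a$ in $\mathcal N$, then $\phi$ agrees on $\operatorname{st}(b)$ with a power of $T_a$.*

The mapping class $f_b$ fixes $\operatorname{st}(a)\cap\operatorname{st}(b)$. So $f_b=T_a^kT_b^l$ by Lemma 3, and $T_b$ fixes $\operatorname{st}(b)$.

**Step 3.** *If two vertices $a,b$ of a triangle $\{a,b,c\}$ in $\mathcal N$ are good, then so is $c$.*

By Step 2, $\phi=T_a^k$ on $\operatorname{st}(c)$ for some $k$. By Lemma 1, some meridian $d$ crosses $a$ and misses both $b$ and $c$. Since $b$ is good,
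$$d=\phi(d)=T_a^k(d).$$
Thus $k=0$.

**Step 4.** *Conclusion.*

Steps 1–3 hold for every automorphism, and we are free to compose $\phi$ with elements of $\mathcal H(V)$. Choose an edge $\{a,b\}$ of $\mathcal N$, which exists by Lemma 1. Replacing $\phi$ by $f_a^{-1}\phi$ makes $a$ good. By Step 2, composing further with a power of $T_a$ makes $b$ good, and $a$ stays good.

Suppose a good vertex has a good neighbor. Its link in $\mathcal N$ is connected by Lemma 4, so Step 3 shows that all its neighbors are good. Each of them is again a good vertex with a good neighbor. Since $\mathcal N$ is connected, all its vertices are good.

Every separating meridian has a side of positive genus, so it lies in the star of a nonseparating meridian. Hence $\phi$ fixes every meridian, and is the identity. ∎

## Appendix. The case $g=0$

Regard $S$ as a sphere with $n\ge5$ marked points. We show that every automorphism $\phi$ of its curve complex is induced by a unique mapping class. As before, a curve is *good* if $\phi$ fixes its star. Facts (U) and (P) below, and the recognition of small curves, follow Luo [L, Lemmas 4.2 and 4.3, and the proof of Lemma 2.1]. See also [K, Theorem 3.2].

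Call a curve $a$ *small* if it bounds a disk with exactly two marked points. This disk is a neighborhood of an arc joining those points, which we also call $a$. Two small curves are adjacent exactly when their arcs can be made disjoint, endpoints included. The half twist $H_a$ fixes $\operatorname{st}(a)$ and satisfies $H_a^2=T_a$.

Collapsing the arc $a$ to one marked point gives a sphere $S/a$, whose curve complex is the link $\operatorname{lk}(a)$. A homeomorphism $S/a\to S/a'$ matching the new points lifts, up to isotopy, to a homeomorphism of $S$ taking $a$ to $a'$.

The following lemma gives uniqueness.

**Lemma 5.** *Let $h$ be a mapping class of a sphere with $m\ge4$ marked points that fixes every curve. If $m=4$, assume also that $h$ fixes a marked point $p$. Then $h$ is trivial.*

*Proof.* Considering curves around two points, we see that $h$ preserves every pair of marked points if $m\ge5$, and every pair containing $p$ if $m=4$. So $h$ fixes all marked points, and therefore preserves each side of each curve. It thus preserves each pair of pants of a decomposition, with each of its boundary circles. Transversals exist by $(*)$. The second paragraph of the proof of Lemma 3 now applies, with $M=\emptyset$ and $P$ any pants decomposition. ∎

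### Five marked points

We recall the standard description of the sphere with four marked points (see [FM, §2.2.5] and [L, §3.2]).

- Its curves correspond to $\mathbb Q\cup\{\infty\}$. Any two distinct curves cross, and they fill the surface.
- The relation $b\perp c$, meaning intersection number two, defines the Farey graph. This graph is connected, and an automorphism fixing a triangle is trivial.
- Its automorphism group $\mathrm{PGL}_2(\mathbb Z)$ is transitive on ordered edges. It is realized by homeomorphisms fixing any prescribed marked point.
- A half twist about the curve $\infty$ acts by $z\mapsto z\pm1$.

Now let $n=5$. Every curve is small, and every link carries a Farey graph. We need two facts.

**(U)** *Two distinct curves have at most one common neighbor.*

Indeed, they fill one side of a common neighbor, and the other side contains no curves.

**(P)** *For $b,c\in\operatorname{lk}(a)$, we have $b\perp c$ if and only if the curve complex contains a pentagon (a 5-cycle) $(a,b,u,v,c)$.*

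Place the marked points on the equator. The five equatorial arcs $x_1,\dots,x_5$, in cyclic order, give a pentagon $(x_1,x_3,x_5,x_2,x_4)$. Any triple $(a,b,c)$ with $b\perp c$ is homeomorphic to $(x_1,x_3,x_4)$. This proves one direction.

Conversely, represent a pentagon by arcs with consecutive arcs disjoint, for example by hyperbolic geodesics. The arc $u$ avoids the endpoints of $b$, so it shares an endpoint with $a$. Likewise $v$ shares an endpoint with $a$. Since $u$ and $v$ are disjoint, each shares exactly one. Follow each from its other endpoint until it first reaches $a$. In $S/a$ this gives two arcs meeting only at one common endpoint, so the curves around them are Farey neighbors. These curves miss $b$ and $c$ respectively, hence equal $b$ and $c$. This proves (P).

By (P), $\phi$ induces isomorphisms between the Farey graphs on links.

**Claim.** *If $\phi$ fixes a pentagon and one of its vertices is good, then all five are good.*

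Write the pentagon as $(a,b,u,v,c)$ with $b$ good. The curve $H_a(u)$ lies in $\operatorname{st}(b)$, so it is fixed. By (U), so is $H_a(v)$, the common neighbor of $H_a(u)$ and $c$. Thus $\phi$ fixes the Farey triangle $\{a,v,H_a(v)\}$ in $\operatorname{lk}(c)$, and $c$ is good. So goodness passes two steps around the pentagon. Since five is odd, the Claim follows.

Choose a pentagon $(a,b,u,v,c)$. Composing $\phi$ with mapping classes, we arrange first that $\phi(a)=a$ and then that $a$ is good. Both $u$ and $\phi(u)$ are Farey neighbors of $a$ in $\operatorname{lk}(b)$. After composing with a power of $H_a$, we therefore have $\phi(u)=u$. Then $\phi(v)=v$ by (U), and all five vertices are good by the Claim.

Now let $a,b$ be any adjacent good curves, and let $c\in\operatorname{lk}(a)$ satisfy $c\perp b$. Take a pentagon $(a,b,u,v,c)$. Then $\phi$ fixes $a,b,c,u$, and hence $v$ by (U). So $c$ is good by the Claim. Since the Farey graph is connected, all neighbors of $a$ are good. Since the curve complex is connected [FM, Theorem 4.3], $\phi$ is the identity.

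### At least six marked points

We induct on $n$, following Section 4.

First, $\phi$ preserves small curves. Indeed, $a$ is small exactly when the crossing relation on $\operatorname{lk}(a)$ defines a connected graph. If $a$ is not small, both of its sides contain curves, and curves on opposite sides do not cross. If $a$ is small, any two adjacent curves of $S/a$ bound disjoint disks, and a curve enclosing just one marked point from each disk crosses both.

Let $a$ be small. By induction, $\phi$ is induced on $\operatorname{lk}(a)$ by a homeomorphism $f\colon S/a\to S/\phi(a)$. Since $n\ge6$, a small curve of $S/a$ is small in $S$ exactly when its arc avoids the new point. The same holds for $S/\phi(a)$. So $f$ takes old marked points to old ones, and hence matches the new points. It lifts to a mapping class $f_a$ agreeing with $\phi$ on $\operatorname{st}(a)$.

Suppose $a,b$ are adjacent small curves and $a$ is good. Then $f_b$ fixes $\operatorname{st}(a)\cap\operatorname{st}(b)$. By Lemma 5 it becomes trivial when both arcs are collapsed, so $f_b=H_a^kH_b^l$. Thus $\phi$ agrees on $\operatorname{st}(b)$ with a power of $H_a$. As in Step 3, this gives the following rule.

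**(R)** *Let $a,b,c$ be small, with $a,b$ good and $c$ adjacent to $a$. If some curve $d$ crosses $a$ and misses $b$ and $c$, then $c$ is good.*

Let $x_1,\dots,x_{n-1}$ be the consecutive arcs of an embedded path through all the marked points. Put $\sigma_i=H_{x_i}$ and $G=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. As in Step 4, we may assume that $x_1$ and $x_{n-1}$ are good. Then the set
$$Z=\{h\in G: h(x_1)\text{ and }h(x_{n-1})\text{ are good}\}$$
contains the identity.

We claim that $h\in Z$ implies $h\sigma_i^{\pm1}\in Z$. If $i\ne2,n-2$, then $\sigma_i$ fixes both $x_1$ and $x_{n-1}$. If $i=n-2$, then $\sigma_i$ fixes $x_1$ and $x_2$, because $n\ge6$. In this case apply (R) to the images under $h$ of
$$a=x_1,\qquad b=x_{n-1},\qquad c=\sigma_{n-2}^{\pm1}(x_{n-1}),\qquad d=x_2.$$
The case $i=2$ is symmetric.

Hence $Z=G$. The group $G$ is the orientation-preserving mapping class group, so it is transitive on small curves. Thus every small curve is good. Every curve misses a small curve, so $\phi$ is the identity. ∎
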